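# Beating a Random Ordering by $n^{-1+\varepsilon}$ Is NP-Hard: Tight Bounds for Ordering CSPs of Width Three

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to a factor $n^{o(1)}$, how far a polynomial-time algorithm can beat a random ordering for every ordering constraint satisfaction problem (OCSP) of width three.

For Maximum Non-Betweenness on $n$ variables, it is NP-hard to distinguish value $1-\varepsilon$ from value $2/3+n^{-1+\varepsilon}$. For Maximum Betweenness, it is NP-hard to distinguish $1/2-\varepsilon$ from $1/3+n^{-1+\varepsilon}$. Earlier results for these problems left a constant slack above the random value. The exponent is optimal: we give an $O(n\log^6 n)$-approximation for the advantage over random.

This yields a dichotomy. A width-three OCSP is either a linear combination of pairwise comparisons, in which case its advantage is approximable within $O(\log n)$, or its best approximation factor is $n^{1\pm o(1)}$. The hardness proof needs only the PCP Theorem with constant error.

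## 1 Introduction

An instance of an OCSP has $n$ variables and a weighted family of constraints, each depending on the relative order of a few variables. The task is to order the variables so as to satisfy as much weight as possible. In Maximum Acyclic Subgraph (MAS), a constraint asks that $x$ precede $y$. In Maximum Betweenness (Max BTW), it asks that $z$ lie between $x$ and $y$. In Maximum Non-Betweenness (Max NBTW), it asks that $z$ not lie between them. A random ordering achieves value $\rho=1/2$, $1/3$ and $2/3$, respectively. The amount by which an ordering exceeds $\rho$ is its *advantage*.

Austrin, Manokaran and Wenner [AMW13] gave the first OCSPs for which a constant advantage is NP-hard to obtain on nearly satisfiable instances, Max NBTW among them. Under the Unique Games Conjecture, this was known for MAS [GMR08], for width three [CGM09], and for all OCSPs [GHMRC11]. The conjecture is proved in a recent preprint [OAI26].

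These results say that the attainable advantage tends to zero, but not how quickly. For MAS it decays slowly: Charikar, Makarychev and Makarychev [CMM07] recover an $\Omega(1/\log n)$ fraction of the optimal advantage. For Max BTW and Max NBTW, the known algorithms concern satisfiable or very nearly satisfiable instances [CS98, Mak26], bounded occurrence [Mak13], or parameterized complexity [GKMY10, MMZ15]. To our knowledge, an analogue of [CMM07] had not been ruled out.

For classical CSPs, strong bounds on the advantage have come from PCPs with small error, under quasi-polynomial reductions [HV04, KP06]. Reaching a polynomially small advantage by that route would call for something like the Sliding Scale Conjecture [BGLR93]. We take a different route.

### 1.1 Results

Instances are weighted, as in [AMW13], and $n$ is the number of variables.

| Problem | Earlier hardness | This work | Algorithm for the advantage |
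|---|---|---|---|
| Max NBTW | $1-\varepsilon$ vs. $\frac23+\varepsilon$ [AMW13] | $1-\varepsilon$ vs. $\frac23+n^{-1+\varepsilon}$ | factor $O(n\log^6n)$ |
| Max BTW | $1-\varepsilon$ vs. $\frac13+\varepsilon$ [CGM09, OAI26] | $\frac12-\varepsilon$ vs. $\frac13+n^{-1+\varepsilon}$ | factor $O(n\log^6n)$ |

**Theorem 1.1.** For every $\varepsilon>0$, it is NP-hard to distinguish Max NBTW instances of value at least $1-\varepsilon$ from instances of value at most $2/3+n^{-1+\varepsilon}$.

This is a case of a general statement. For a width-three predicate $P$ with mean $\rho$, put
$$c_t=\mathbb E\big[P\mid \text{argument $t$ is in the middle}\big]-\rho,\qquad t=1,2,3,$$
the expectation being over a uniformly random order. Call $P$ *pairwise* if $c_1=c_2=c_3=0$. The MAS predicate with a dummy argument is pairwise, and so is the predicate stating that three variables are in cyclic order. Max BTW has $c=(-\frac13,-\frac13,\frac23)$, and Max NBTW has $c=(\frac13,\frac13,-\frac23)$.

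**Theorem 1.2.** Let $P$ be a width-three predicate that is not pairwise, and let $\varepsilon>0$.

1. It is NP-hard to distinguish value at least $\rho-\frac12\min_tc_t-\varepsilon$ from value at most $\rho+n^{-1+\varepsilon}$.
2. Unless $\mathsf{NP}\subseteq\mathsf{DTIME}(2^{\mathrm{polylog}\,n})$, no polynomial-time algorithm distinguishes value at least $\rho+\max_tc_t-\varepsilon$ from value at most $\rho+2^{-(\log n)^{1-\varepsilon}}$.

Part 1 gives both rows of the table. Part 2 shows that even on $(1-\varepsilon)$-satisfiable instances of Max BTW, one cannot beat $1/3$ by $2^{-(\log n)^{1-\varepsilon}}$. Part 2 is the only result here that uses [OAI26].

**Theorem 1.3.** For every width-three predicate, a randomized polynomial-time algorithm finds an ordering whose expected advantage is an $\Omega(1/(n\log^6n))$ fraction of the optimal advantage.

For a pairwise predicate, the advantage is that of a weighted MAS instance (see (1) below), so [CMM07] applies. We obtain the following.

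**Corollary 1.4.** For a pairwise width-three predicate, the advantage is approximable within $O(\log n)$. For every other width-three predicate, it is approximable within $O(n\log^6n)$ and NP-hard to approximate within $n^{1-\varepsilon}$.

### 1.2 Proof Overview

Replace each variable of an instance by $N$ clones. An ordering then assigns to each original variable a distribution on the line, and under a random ordering these distributions are nearly equal. Call their spread the *dispersion*.

Every predicate that is not pairwise has a *penalty*: a family of constraints whose value is $\rho$ minus a constant times the dispersion. We mix a small amount of this penalty into a long-code test. This costs little in completeness.

Suppose that, in the soundness case, the advantage of the test is at most a small constant *times the dispersion*. Then the penalty cancels the advantage entirely. All that remains is an error $O(1/N)$, because a constraint must use distinct clones. Choosing $N$ polynomially large gives Theorem 1.1. The example behind this is the quadratic form $N-(\sum_ix_i)^2$ on $\{\pm1\}^N$, whose maximum is about $N$ times smaller than its absolute minimum (cf. [CW04]).

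The main work is to make the soundness error proportional to the dispersion. An ordering may perturb only a few variables. It may also perturb all of them slightly, in different ways on many short intervals. To handle the first possibility, we make the test sound on every subset of the variables, using the analytic view of parallel repetition due to Dinur and Steurer [DS14]. To handle the second, we prove a localization theorem that splits the perturbation by amplitude and position.

The test for Part 1 is the one of [AMW13], analyzed in the manner of Håstad [Hås01]. Its bucketing step also follows [AMW13]. The test for Part 2 uses the multiscale pattern of [CMM07, GMR08, CGM09].

The algorithm reduces to maximizing a cubic polynomial. As in Khot and Naor [KN08], it fixes one argument of a trilinear form at random and optimizes the other two by semidefinite programming. The new difficulty is a possibly very negative quadratic part, which we avoid by sampling from suitable eigenspaces.

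**Organization.** Section 2 fixes notation and tools. Section 3 states a general hardness result, which Section 4 applies to prove Theorem 1.2. Section 5 proves the localization theorem, and Section 6 gives the algorithm.

## 2 Preliminaries

### 2.1 Ordering Constraint Satisfaction Problems

A predicate $P$ assigns a rational value in $[0,1]$ to each relative order of three reals $x_1,x_2,x_3$. We call the indices $1,2,3$ *slots*. An *instance* is a distribution over triples of distinct variables. Its value is the maximum over orderings of the expectation of $P$.

Let $B_t$ and $M_t$ indicate that $x_t$ is the middle and the largest of the three, respectively. The $B_t$ span the functions that are invariant under reversing the order. The three comparisons $\operatorname{sign}(x_t-x_s)$ span the functions that change sign. Also $\sum_tc_t=0$ and $B_t=\sum_{s\ne t}\mathbf 1[x_s<x_t]-2M_t$. Hence, for suitable constants $b_{st}$ and $b'_{st}$,
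$$P=\rho+\sum_{s<t}b_{st}\operatorname{sign}(x_t-x_s)+\sum_tc_tB_t=\rho+\sum_{s<t}b'_{st}\operatorname{sign}(x_t-x_s)-2\sum_tc_tM_t.\tag{1}$$

A *template* $\mathcal T$ on a finite set $X$ is a distribution over triples $(w_1,w_2,w_3)\in X^3$, with repetitions allowed. We call the $w_s$ its *queries*. A *fractional ordering* $F$ assigns a continuous cumulative distribution function $F_w$ to each $w\in X$. Its value $\operatorname{val}(F;\mathcal T)$ is the expectation of $P(x_1,x_2,x_3)$, where $(w_1,w_2,w_3)\sim\mathcal T$ and the $x_s\sim F_{w_s}$ are drawn independently.

### 2.2 Label Cover and Inapproximability

A Label Cover instance is a distribution over edges $(u,v,\pi)$ with $u\in U$, $v\in V$ and $\pi:R\to L$. A labeling $\ell$ satisfies the edge if $\pi(\ell(v))=\ell(u)$. For $f:V\times R\to\mathbb R$, define
$$(Gf)(u,i)=\mathbb E_{(v,\pi)\mid u}\sum_{j\in\pi^{-1}(i)}f(v,j),\qquad \|Gf\|^2=\mathbb E_u\sum_i(Gf)(u,i)^2,\qquad |f|(v)=\sum_j|f(v,j)|.$$
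By Jensen's inequality, $\|Gf\|^2\le\mathbb E_v|f|(v)^2$.

The next lemma combines the tensoring argument of [DS14] with Khot's smoothing [Kho02].

**Lemma 2.1.** For all $\lambda>0$ and $J\in\mathbb N$, there are label sets for which it is NP-hard to distinguish the following two cases.

- The instance is satisfiable.
- $\|Gf\|^2\le\lambda^2\,\mathbb E_v|f|(v)^2$ for every $f\ge0$.

In both cases, $\Pr[\pi(j)=\pi(j')\mid v]\le1/J$ for all $v$ and all $j\ne j'$.

*Proof.* By the PCP Theorem [ALMSS98], for some $c>0$ it is NP-hard to distinguish satisfiable instances $G_0$ from those of value at most $1-c$. Form $G_1$ as follows: with probability $1/2$, replace $u$ by one fixed new vertex and $\pi$ by a fixed constant map. This preserves satisfiability.

Suppose $G_0$ has value at most $1-c$. Let $f\ge0$ satisfy $\mathbb E|f|^2=1$, and put $m=\mathbb E|f|$. Then $\|G_1f\|^2=\frac12\|G_0f\|^2+\frac12m^2$. Write $f=|f|\tilde f$, where each $\tilde f(v,\cdot)$ is a probability vector. We have
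$$\|G_0\tilde f\|^2\le\mathbb E_u\max_i(G_0\tilde f)(u,i)\le1-c.$$
Writing $f=m\tilde f+(|f|-m)\tilde f$ gives $\|G_0f\|\le\sqrt{1-c}+\sqrt{1-m^2}$. So either $m^2\le1-c^2/16$ or $\|G_0f\|\le1-c/4$. In both cases $\|G_1f\|^2\le\lambda_1^2:=1-c^2/32$.

Choose $k$ with $\lambda_1^k\le\lambda$. In the final instance, $v$ consists of $Jk$ independent vertices. To obtain $u$, choose a random set of $k$ positions and follow an edge of $G_1$ in each of them. The vertex $u$ records the set, and keeps the other positions and their labels unchanged. Two distinct labels differ in some position, and that position is chosen with probability $1/J$.

Fix the chosen set. Apply the inequality for $G_1$ in each chosen position in turn, holding the vertices and labels in all other positions fixed. Each application gains a factor $\lambda_1^2$ and sums out one label. Finally, bound the sum of squares over the remaining labels by the square of their sum. ∎

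For Part 2 of Theorem 1.2 we use the following.

**Theorem 2.2 [OAI26].** For every $\eta>0$, there is a group $Z=\mathbb F_2^s$ such that it is NP-hard to distinguish value at least $1-\eta$ from value at most $\eta$ for bipartite games with labels in $Z$ and constraints $\ell(v)=\ell(u)+c$.

### 2.3 Tools from Analysis

Let $K$ be a finite set with the uniform measure. On $K^Z$, let $\mathrm T_{1-\gamma}$ be the operator that resamples each coordinate with probability $\gamma$. Let $\operatorname{Inf}^{\le d}_\zeta(g)$ be the influence of coordinate $\zeta$ on the part of $g$ of degree at most $d$. Its square root is a seminorm bounded by $\|g\|_2$, and $\sum_\zeta\operatorname{Inf}^{\le d}_\zeta(g)\le d\|g\|_2^2$.

**Theorem 2.3 (hypercontractivity; [MOO10]).** Fix $K$ and $\gamma\in(0,1)$. The following hold for all $Z$ and all $g:K^Z\to[0,1]$.

1. $\|\mathrm T_{1-\gamma}g\|_2^2\le(\mathbb Eg)^{1+c}$, for some $c=c(K,\gamma)>0$.
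2. For every $\xi_0>0$ there are $\tau>0$ and $d$, independent of $Z$ and $g$, such that if all $\operatorname{Inf}_\zeta^{\le d}(g)\le\tau$, then $\|\mathrm T_{1-\gamma}g\|_2^2\le(\mathbb Eg)^{1+\gamma/2}+\xi_0$.

**Theorem 2.4 [NRT99].** Let $A$ be symmetric, and let $A_1,\dots,A_m\succeq0$ have positive definite sum. In randomized polynomial time one can find $y$ with all $y^\top A_iy\le1$ such that $y^\top Ay$ is at least an $\Omega(1/\log m)$ fraction of
$$\max\{\langle A,Y\rangle: Y\succeq0,\ \langle A_i,Y\rangle\le1\text{ for all }i\}.$$

## 3 A General Hardness Result

### 3.1 Quiet Tests

**Definition 3.1.** Let $\mathcal T$ be a template whose three slots have the same marginal $\mu$. Let $\mathcal S$ be a template with these marginals that is invariant under permuting the slots, and write $\mathbb D=\mathbb E_{\mathcal T}-\mathbb E_{\mathcal S}$. We call $\mathcal T$ *$(\delta,\xi)$-quiet* if the following hold for some such $\mathcal S$.

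- **(Q1)** Under $\mathcal T$, the pairs $(w_s,w_t)$ and $(w_t,w_s)$ have the same distribution, for all $s,t$.
- **(Q2)** $|\mathbb D[f(w_s)f(w_t)]|\le\delta\,\mathbb E_\mu f^2$ for all $f:X\to\mathbb R$ and all $s\ne t$.
- **(Q3)** Let $A\subseteq X$, let $\varphi_1,\varphi_2,\varphi_3:X\to[-1,1]$ vanish outside $A$, and let the *positions* $p_s(w)$, for $s\in\{1,2,3\}$ and $w\in X$, be distinct reals. Then, for every $t$,
$$\Big|\mathbb D\Big[M_t\big(p_1(w_1),p_2(w_2),p_3(w_3)\big)\prod_s\varphi_s(w_s)\Big]\Big|\le\delta\mu(A)+\xi.$$

For a fractional ordering $F$, let $H=\mathbb E_{w\sim\mu}F_w$ and define
$$\operatorname{disp}(F)=\mathbb E_{w\sim\mu}\int(F_w-H)^2\,dH.$$

The following theorem is proved in Section 5.

**Theorem 3.2 (Localization).** There is an absolute constant $C$ such that, if $\mathcal T$ is $(\delta,\xi)$-quiet with $\delta\le1/2$, then every fractional ordering satisfies
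$$\operatorname{val}(F;\mathcal T)\le\rho+C\delta^{1/5}\operatorname{disp}(F)+O_\delta(\xi).$$

### 3.2 The Reduction

Let $P$ be a predicate that is not pairwise. Choose $t$ maximizing $c_t$, so that $c_t>0$.

**Procedure 3.3.** The input is a template $\mathcal T$ with marginal $\mu$, a weight $\eta>0$, and an integer $N\ge3$. The output is an instance $\mathcal I$ on $X\times[N]$, whose constraints are sampled as follows.

1. With probability $1-\eta$, draw $(w_1,w_2,w_3)\sim\mathcal T$.
2. Otherwise use the *penalty*: draw $w,w'\sim\mu$ independently, put $w'$ in slot $t$, and put $w$ in both other slots.
3. Draw distinct $i_1,i_2,i_3\in[N]$ uniformly, and output $((w_1,i_1),(w_2,i_2),(w_3,i_3))$.

**Theorem 3.4.** For every $\eta>0$ there is $\delta>0$ such that the following hold.

1. $\operatorname{val}(\mathcal I)\ge\operatorname{val}(F;\mathcal T)-\eta$ for every $F$.
2. If $\mathcal T$ is $(\delta,\xi)$-quiet, then $\operatorname{val}(\mathcal I)\le\rho+3/N+O_\delta(\xi)$.

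*Proof.* For the first claim, place each clone $(w,i)$ independently according to $F_w$.

For the second, we first evaluate the penalty on an arbitrary $F$. Each pair of its slots is symmetric, so the comparisons in (1) have mean zero. Moreover,
$$\mathbb EM_t=\mathbb E_w\int F_w^2\,dH=\tfrac13+\operatorname{disp}(F).$$
By symmetry, each of the other two $M_s$ has mean $\frac13-\frac12\operatorname{disp}(F)$. By (1), the penalty has value $\rho-3c_t\operatorname{disp}(F)$.

Choose $\delta\le 1/2$ with $C\delta^{1/5}\le3\eta c_t$. By Theorem 3.2, the mixture in Steps 1 and 2 has value at most $\rho+O_\delta(\xi)$ under every $F$.

Now take an ordering of $\mathcal I$, with integer positions. Let $F_w$ describe the position of a random clone of $w$, plus uniform noise in $(0,1/2)$. Three independent clone indices are distinct except with probability $3/N$. So the value of the ordering exceeds the value of $F$ by at most $3/N$. ∎

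### 3.3 Bucketing

We verify (Q3) as follows. Suppose $\mathcal T$ and $\mathcal S$ first draw a common *context* $e$, and that given $e$ each slot has the same distribution under both.

Fix an integer $\Gamma$. For each slot $s$, sort $A$ by $p_s$ and cut it into $\Gamma$ consecutive *buckets* of equal conditional probability. An element on a boundary may be shared between buckets. Thus the buckets are functions $\chi_s^1,\dots,\chi_s^\Gamma:X\to[0,1]$ with sum $\mathbf 1_A$, and a query $w_s\in A$ falls in bucket $b$ with probability $\chi_s^b(w_s)$.

Two buckets *overlap* if the smallest intervals containing their positions intersect. A *collision* occurs if two queries fall in overlapping buckets.

**Lemma 3.5.** Any two slots have at most $2\Gamma$ overlapping pairs of buckets. The left side of (Q3) is at most
$$\Pr_{\mathcal T}[\text{collision}]+\Pr_{\mathcal S}[\text{collision}]+\sum_{b_1,b_2,b_3}\mathbb E_e\Big|\mathbb D\Big[\prod_s(\varphi_s\chi_s^{b_s})(w_s)\,\Big|\,e\Big]\Big|.$$

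*Proof.* Of two overlapping intervals, one contains the left endpoint of the other. Since positions are distinct, such an endpoint lies in at most one interval of the other slot. This proves the count.

If all three queries lie in $A$ and there is no collision, they are ordered like the left endpoints of their buckets. Replacing the positions by these endpoints makes $M_t$ a function of $e,b_1,b_2,b_3$, which gives the bound. ∎

## 4 Applications of the General Result

### 4.1 Hardness from Label Cover

Let $t^*$ minimize $c_t$. Put $a_{t^*}=-1$, and $a_s=1$ for the other two slots. Fix an integer $q$ and a noise rate $\gamma>0$. Given an instance from Lemma 2.1, the variables are
$$X=(U\times\mathbb Z_q^L)\cup(V\times\mathbb Z_q^R).$$
The variables belonging to one vertex form its *table*.

**The test $\mathcal T$.**

1. Draw an edge $(u,v,\pi)$ and a uniform slot $s_0$. These form the context. Let $s_1<s_2$ be the other slots.
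2. Draw $\mathbf x\in\mathbb Z_q^L$ and $\mathbf y\in\mathbb Z_q^R$ uniformly.
3. Define $\mathbf z$ by $a_{s_0}\mathbf x_{\pi(j)}+a_{s_1}\mathbf y_j+a_{s_2}\mathbf z_j=0$ for all $j$. Then resample each $\mathbf z_j$ with probability $\gamma$.
4. Put $(u,\mathbf x)$, $(v,\mathbf y)$, $(v,\mathbf z)$ in slots $s_0,s_1,s_2$.

The template $\mathcal S$ is the same, except that $\mathbf z$ is uniform and independent. It is invariant under permuting the slots.

Given the context, $\mathbf x$ is independent of $\mathbf y$, and also of $\mathbf z$. The vector $a_{s_1}\mathbf y+a_{s_2}\mathbf z$ is independent of $\mathbf y$, and its distribution is invariant under negation. So $(\mathbf y,\mathbf z)$ is a symmetric pair. As $s_0$ is uniform, (Q1) holds.

**Lemma 4.1 (Completeness).** If the instance is satisfiable, then some $F$ has $\operatorname{val}(F;\mathcal T)\ge\rho-c_{t^*}/2-O(\gamma+1/q)$.

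*Proof.* Let $\ell$ be a satisfying labeling, and identify $\mathbb Z_q$ with $\{0,\dots,q-1\}$. Place the variable with vertex $w$ and string $\mathbf x$ uniformly in $[\mathbf x_{\ell(w)},\mathbf x_{\ell(w)}+1]$.

Except with probability $\gamma+3/q$, the three integers are distinct and the one in slot $t^*$ is the sum of the other two modulo $q$. Such a sum is never in the middle. The two summands are symmetric, so each is in the middle half of the time. The comparisons in (1) have mean zero by (Q1), and $\frac12\sum_{s\ne t^*}c_s=-c_{t^*}/2$. ∎

**Lemma 4.2 (Soundness).** For all $\delta,\gamma>0$, there are $J$ and $\lambda$ such that $\mathcal T$ is $(\delta,0)$-quiet in the second case of Lemma 2.1.

*Proof.* For $\beta\in\mathbb Z_q^R$, let $|\beta|$ be the size of its support, and let $(\pi\beta)_i=\sum_{j\in\pi^{-1}(i)}\beta_j$. Fourier expansion gives, for a fixed context $e$,
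$$\mathbb D[f(\mathbf x)g(\mathbf y)h(\mathbf z)\mid e]=\sum_{\beta\ne0}\hat f(a_{s_0}\pi\beta)\,\hat g(a_{s_1}\beta)\,\hat h(a_{s_2}\beta)\,(1-\gamma)^{|\beta|}.\tag{2}$$

Fix an integer $d$ and put $\delta_1=(1-\gamma)^d+d/J$. If $0<|\beta|\le d$, then $\Pr[\pi\beta=0\mid v]\le d/J$. Suppose $|f|\le1$ and $g,h$ depend only on $v$ and $s_0$. By Cauchy–Schwarz, the terms of (2) with $|\beta|>d$ or $\pi\beta=0$ have total absolute value at most
$$\delta_1\|g\|_2\|h\|_2\tag{3}$$
in expectation given $v$. Taking $f=1$ proves (Q2) with constant $\delta_1$, since pairs involving $\mathbf x$ have the same law under $\mathcal T$ and $\mathcal S$.

For (Q3), let $\alpha_u$ and $\alpha_v$ be the densities of $A$ in the two tables. Both have expectation at most $3\mu(A)$. The buckets of a slot depend only on that slot's table.

A collision involving $\mathbf x$ has probability at most $4\Gamma\alpha_u\alpha_v/\Gamma^2$. By (3), a collision of $\mathbf y$ with $\mathbf z$ has probability, given $v$, at most $2\Gamma(\alpha_v^2/\Gamma^2+\delta_1\alpha_v/\Gamma)$. So the collision terms in Lemma 3.5 total $O(1/\Gamma+\delta_1)\mu(A)$.

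Now fix $s_0$ and $b_1,b_2,b_3$, and let $f_u,g_v,h_v$ be the three functions $\varphi_s\chi_s^{b_s}$. They are bounded by $1$, with $\|f_u\|_2^2\le\alpha_u$ and $\|g_v\|_2^2,\|h_v\|_2^2\le\alpha_v$. The terms of (2) covered by (3) contribute $O(\delta_1)\mu(A)$. For the remaining terms, define
$$\Phi(v,j)=\sum_{|\beta|\le d,\ \beta_j\ne0}|\hat g_v(a_{s_1}\beta)\,\hat h_v(a_{s_2}\beta)|,\qquad \Psi(u,i)=\Big(\sum_{|\beta'|\le d,\ \beta'_i\ne0}|\hat f_u(\beta')|^2\Big)^{1/2}.$$
Then $|\Phi|(v)\le d\alpha_v$ and $\sum_i\Psi(u,i)^2\le d\alpha_u$.

If $|\beta|\le d$ and $\pi\beta\ne0$, then some $j$ has $\beta_j\ne0$ and $(\pi\beta)_{\pi(j)}\ne0$. For this $j$, we have $|\hat f_u(a_{s_0}\pi\beta)|\le\Psi(u,\pi(j))$. So the remaining terms contribute at most
$$\mathbb E\sum_j\Phi(v,j)\Psi(u,\pi(j))\le\|G\Phi\|\,(d\,\mathbb E\alpha_u)^{1/2}\le\lambda d^{3/2}(\mathbb E\alpha_v^2\cdot\mathbb E\alpha_u)^{1/2}\le3\lambda d^{3/2}\mu(A).$$

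Thus (Q3) holds with $\xi=0$ and constant $O(1/\Gamma+\Gamma^3(\delta_1+\lambda d^{3/2}))$. Choose $\Gamma$, $d$, $J$ and $\lambda$, in that order. ∎

*Proof of Theorem 1.2, Part 1.* Take $\gamma$, $1/q$ and $\eta$ to be small multiples of $\varepsilon$. Take $\delta$ from Theorem 3.4, and $J,\lambda$ from Lemma 4.2. Apply Procedure 3.3 with $N=|X|^{\lceil2/\varepsilon\rceil}$. This takes polynomial time. Since $n=|X|N$, we have $3/N\le n^{-1+\varepsilon}$ for large inputs. ∎

### 4.2 Hardness from Unique Games

We first make a game from Theorem 2.2 sound on every set of vertices that is not exponentially small.

Fix $k$. A *center* $\omega$ consists of a uniform index $i\in[k]$, a random vertex $u$, and independent random vertices $v_j$ for $j\ne i$. A *neighbor* $(\mathbf v,c)$ of $\omega$, with $\mathbf v\in V^k$, is obtained by drawing an edge $(u,v_i,c)$ conditioned on $u$. Under a partial labeling $\ell$ of $V^k$, two neighbors *agree* if both are labeled and $\ell(\mathbf v)-c=\ell(\mathbf v')-c'$.

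**Lemma 4.3.** Suppose the game has value at most $\eta<1$, and the domain of $\ell$ has measure $\beta$. Then two independent neighbors of a random center agree with probability at most $7\sqrt\eta\,\beta+e^{-\eta k}$.

*Proof.* The probability is at most $\beta$, so assume $\beta\ge e^{-\eta k}$. Condition $\mathbf v$ on being labeled, and let $\theta_i$ be the total variation distance by which this changes the law of $v_i$. The conditioned law has relative entropy at most $\eta k$ from the product measure. By superadditivity and Pinsker's inequality, $\mathbb E_i\theta_i\le\sqrt{\eta/2}$.

Fix $i$. Each choice of the other coordinates gives a partial labeling of $V$. Let $m(v)$ be the probability that it labels $v$. Then $\mathbb E[m(v)\mathbf 1[m(v)>2\beta]]\le2\beta\theta_i$. So pairs with $m(v)>2\beta$ or $m(v')>2\beta$ contribute at most $4\beta\theta_i$ to the agreement probability.

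Sample an infinite sequence of these partial labelings, and give each $v$ the first label it receives. A pair that agrees with probability $p$ under one partial labeling now agrees with probability at least $p/(m(v)+m(v'))$. Under any labeling of $V$, two random neighbors of $u$ agree with probability at most $\eta$: otherwise, label $u$ as a random neighbor suggests. So the remaining pairs contribute at most $4\beta\eta$. ∎

Let $K=\mathbb Z_q^D$, with elements ordered as $D$-digit numbers, and let $X=V^k\times K^Z$. Choose $t$ maximizing $c_t$.

**The test $\mathcal T$.**

1. Draw a center $\omega$, which is the context, and a uniform level $j\in[D]$. Draw one of the two rankings $\sigma:\{1,2,3\}\to\{1,2,3\}$ with $\sigma(t)=2$ uniformly.
2. Draw $\mathbf x^1,\mathbf x^2,\mathbf x^3\in K^Z$ independently across the coordinates $\zeta\in Z$. In each coordinate, the first $j-1$ digits are uniform and common to all three strings. Digit $j$ of $\mathbf x^s_\zeta$ is $b_\zeta+\sigma(s)$, with $b_\zeta$ uniform. Later digits are uniform and independent.
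3. Independently for each slot $s$, resample each coordinate of $\mathbf x^s$ with probability $\gamma$, draw a neighbor $(\mathbf v,c)$, and query $(\mathbf v,\mathbf y)$, where $\mathbf y_{\zeta+c}=\mathbf x^s_\zeta$.

In $\mathcal S$, the digits at level $j$ are also independent. The two rankings are reverses of each other, so (Q1) holds.

Suppose $\ell$ satisfies a fraction $1-\eta$ of the game. Order the variables $(\mathbf v,\mathbf y)$ by $\mathbf y_\zeta$ with $\zeta=\sum_i\ell(v_i)$, breaking ties at random. The queries are then ranked by $\sigma$, except with probability $3(\eta+\gamma+1/q)$. So some $F$ has value at least $\rho+c_t-3(\eta+\gamma+1/q)$.

**Lemma 4.4 (Soundness).** For all $q$ and $\delta,\gamma>0$, there is $D$ such that the following holds for all sufficiently small $\eta$. If the game has value at most $\eta$, then $\mathcal T$ is $(\delta,O(e^{-\eta k}))$-quiet.

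*Proof.* Fix $\omega$. For $f:X\to\mathbb R$, let $\bar f(\mathbf x)$ be the expectation of $f$ over Step 3, starting from $\mathbf x$. Reveal $\mathbf x$ one level of digits at a time, and let $d_j\bar f$ be the martingale increments of $\bar f$. Then $\sum_j\|d_j\bar f\|_2^2\le\|\bar f\|_2^2$.

Given the first $j-1$ levels, level $j$ of each string is uniform. So when a product of such functions is expanded, only terms with at least two increments contribute to $\mathbb D$. This proves (Q2) with constant $1/D$.

The same expansion handles the last sum in Lemma 3.5. Let $\alpha_\omega$ be the conditional probability that a query lies in $A$. The functions $\varphi_s\chi_s^b$ are bounded by $1$ and have conditional second moment at most $\alpha_\omega$. So that sum is $O(\Gamma^3/D)\mu(A)$.

It remains to bound collisions. For a bucket $\chi$, write $\bar\chi=\mathrm T_{1-\gamma}g$, where $g$ averages over the neighbor only. Then $\mathbb Eg=\alpha_\omega/\Gamma$. By Cauchy–Schwarz, the collision probability given $\omega$ is at most $6\Gamma\max_g\|\mathrm T_{1-\gamma}g\|_2^2$, under both $\mathcal T$ and $\mathcal S$.

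Choose the parameters in this order:

- $\Gamma$ with $\Gamma^{-\gamma/2}\le\delta$, and $D\ge\Gamma^3/\delta$;
- $\alpha_0$ with $\alpha_0^{c}\le\delta$, for the constant $c$ of Theorem 2.3;
- $\tau$ and $d$ from Theorem 2.3, with $\xi_0=\delta\alpha_0/\Gamma$.

Call $\omega$ *bad* if some bucket has $\operatorname{Inf}_\zeta^{\le d}(g)>\tau$ for some $\zeta$. If $\omega$ is not bad, its collision probability is $O(\delta\alpha_\omega)$. This follows from Part 1 of Theorem 2.3 when $\alpha_\omega<\alpha_0$, and from Part 2 otherwise.

If $\omega$ is bad, then by convexity a fraction at least $\tau/2$ of its neighbors $(\mathbf v,c)$ have $\operatorname{Inf}^{\le d}_{\zeta+c}(\chi(\mathbf v,\cdot))\ge\tau/2$. In particular, $A$ has density at least $\tau/2$ in these tables.

The function $\chi(\mathbf v,\cdot)$ is the difference of two fractional initial segments of $A$ within the table of $\mathbf v$, sorted by one of the $p_s$. Round the masses of the two segments to multiples of $\tau/16$. This changes the function by at most $\tau/8$ in squared norm, so the influence stays at least $\tau/8$. There are $O(\tau^{-2})$ rounded functions, and they depend only on $\mathbf v$. Hence $\zeta+c$ belongs to a list of size $\Lambda=O(d/\tau^3)$ that depends only on $\mathbf v$.

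Label each table in which $A$ has density at least $\tau/2$ by a random element of its list. These tables have measure at most $2\mu(A)/\tau$. Two neighbors of a bad center agree with probability at least $(\tau/2\Lambda)^2$. By Lemma 4.3,
$$\Pr[\omega\text{ is bad}]\le(2\Lambda/\tau)^2\big(14\sqrt\eta\,\mu(A)/\tau+e^{-\eta k}\big).$$
For small $\eta$, this is at most $\delta\mu(A)+O(e^{-\eta k})$. Rescaling $\delta$ finishes the proof. ∎

*Proof of Theorem 1.2, Part 2.* Take the penalty weight, $\gamma$ and $1/q$ to be small multiples of $\varepsilon$. Take $\delta$ from Theorem 3.4, and then $D$ and $\eta\le\varepsilon/10$ from Lemma 4.4. For a game of size $n_0$, let $k=\lceil(\log n_0)^{2/\varepsilon}\rceil$ and $N=2^k$.

The reduction takes quasi-polynomial time, and $\log n=O(k\log n_0)$. In the soundness case the advantage is $O(e^{-\eta k})+3/N$, which is at most $2^{-(\log n)^{1-\varepsilon}}$ for large inputs. ∎

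## 5 Analysis of the Reduction

We now prove Theorem 3.2. Discard variables of $\mu$-measure zero and change coordinates so that $H(x)=x$ on $[0,1]$. Each $F_w$ is then Lipschitz. The functions $\Delta_w(x)=F_w(x)-x$ satisfy
$$\Delta_w(0)=\Delta_w(1)=0,\qquad \Delta_w'\ge-1,\qquad \operatorname{disp}(F)=\mathbb E_\mu\int\Delta_w^2\,dx.$$

### 5.1 Terms of Degree at Most Two

By symmetry, $\operatorname{val}(F;\mathcal S)=\rho$. By (1) and (Q1),
$$\operatorname{val}(F;\mathcal T)-\rho=-2\sum_tc_t\,\mathbb D[M_t].$$
We bound $\mathbb D[M_3]=\mathbb D\int F_{w_1}F_{w_2}\,dF_{w_3}$. The other two slots are handled identically.

Write $\Delta_s=\Delta_{w_s}$, and expand using $F_{w_s}=x+\Delta_s$. Terms with at most one $\Delta$ vanish under $\mathbb D$, since the marginals agree. The terms with two are $\int\Delta_1\Delta_2\,dx$ and $\int x\Delta_s\,d\Delta_3$ for $s=1,2$. Pairs of slots are symmetric under both templates, so
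$$\mathbb D\int x\Delta_s\,d\Delta_3=\tfrac12\,\mathbb D\int x\,d(\Delta_s\Delta_3)=-\tfrac12\,\mathbb D\int\Delta_s\Delta_3\,dx.$$
Applying (Q2) at each $x$ bounds these three terms by $2\delta\operatorname{disp}(F)$ in total.

### 5.2 Layers

For $a\in\{1,\frac12,\frac14,\dots\}$, define the *layer*
$$\Delta_w^a=\operatorname{sign}(\Delta_w)\cdot\min\{(|\Delta_w|-a/2)_+,\ a/2\}.$$
The layers sum to $\Delta_w$. Their derivatives have disjoint supports and sum to $\Delta_w'$ almost everywhere.

Each layer is bounded by $a/2$ and has derivative at least $-1$. Hence, for $b\le a$, the total variation of $\Delta_w^b$ on an interval of length $a$ is at most $3a$.

An *$a$-cell* is an interval $[ia,(i+1)a]\subseteq[0,1]$ with $i$ an integer. Let $N_w(a)$ be the number of $a$-cells on which $\max|\Delta_w|>a/2$. The layer $\Delta_w^a$ vanishes on all other $a$-cells.

**Lemma 5.1.** $\sum_aa^3N_w(a)\le256\int\Delta_w^2\,dx$.

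*Proof.* If $\Delta_w(x)>a/2$, then $\Delta_w>a/4$ on $[x,x+a/4]$. If $\Delta_w(x)<-a/2$, then $\Delta_w<-a/4$ on $[x-a/4,x]$. Choose one such interval for each counted cell. Each point lies in at most three of them, so
$$aN_w(a)\le12\,\big|\{x:|\Delta_w(x)|>a/4\}\big|.$$
Multiply by $a^2$, sum over $a$, and use $\sum_{a<4|\Delta|}a^2\le\frac{64}3\Delta^2$. ∎

### 5.3 The Cubic Term

The remaining term $\int\Delta_1\Delta_2\,d\Delta_3$ is the sum, over all $a_1,a_2,a_3$, of
$$\Theta(a_1,a_2,a_3)=\int\Delta_1^{a_1}\Delta_2^{a_2}\,d\Delta_3^{a_3}.$$
Let $a=\max_sa_s$ and $b=\min_sa_s$. For given $a$ and $b$, there are $O(1+\log(a/b))$ such triples. We bound $\Theta$ in two ways.

**Lemma 5.2.** $|\mathbb D\,\Theta|\le4a^2b\,\mathbb E_\mu N_w(a)$.

*Proof.* If the smallest layer is the differentiated one, integrate by parts. There are no boundary terms. This leaves at most two integrals, in each of which a layer of amplitude $b$ appears undifferentiated.

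On an $a$-cell, each integral is at most $(a/2)(b/2)\cdot3a$ in absolute value. It is zero unless the layer of amplitude $a$ is nonzero on that cell. So $|\Theta|\le2a^2bN_w(a)$, where $w$ is the query carrying that layer. Take expectations under $\mathcal T$ and under $\mathcal S$. ∎

**Lemma 5.3.** $|\mathbb D\,\Theta|\le64\,\delta a^3\,\mathbb E_\mu N_w(b)+64a^2\xi$.

*Proof.* Fix an $a$-cell $I$, and let $A_I=\{w:\max_I|\Delta_w|>b/2\}$. For $w\notin A_I$, all three layers of $w$ vanish on $I$.

For each slot $s$, let $\sigma_{s,w}$ be the signed measure $d\Delta_w^{a_s}$ restricted to $I$. For $s=1,2$, add an atom just to the left of $I$, whose mass is the value of the layer at the left endpoint of $I$. These measures have total variation at most $4a$. The part of $\Theta$ coming from $I$ equals
$$\iiint M_3(x_1,x_2,x_3)\,d\sigma_{1,w_1}(x_1)\,d\sigma_{2,w_2}(x_2)\,d\s_{3,w_3}(x_3),$$
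where $\s_{3,w_3}$ stands for $\sigma_{3,w_3}$.

Independently for each $s$ and $w$, draw $p_s(w)$ from the normalization of $|\sigma_{s,w}|$. Let $\varphi_s(w)$ be $\|\sigma_{s,w}\|/4a$ times the sign of $\sigma_{s,w}$ at that point. If the measure is zero, take $\varphi_s(w)=0$ and an arbitrary position.

The measures in slot $3$ have no atoms. So, almost surely, any ties can be broken without changing $M_3$ where it matters. Applying (Q3) and averaging bounds the contribution of $I$ by $(4a)^3(\delta\mu(A_I)+\xi)$.

There are $1/a$ cells. If $w\in A_I$, then $I$ contains a $b$-cell counted by $N_w(b)$. Hence $\sum_I\mu(A_I)\le\mathbb E_\mu N_w(b)$. ∎

*Proof of Theorem 3.2.* Put $r=\delta^{-1/4}$. Use Lemma 5.2 when $a/b>r$, and Lemma 5.3 otherwise. By Lemma 5.1, the triples of the first kind contribute
$$O\big((1+\log r)/r\big)\operatorname{disp}(F),$$
and those of the second kind contribute
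$$O\big((1+\log r)^2\big)\big(\delta r^3\operatorname{disp}(F)+\xi\big).$$
Together with Section 5.1, the total is $O(\delta^{1/5})\operatorname{disp}(F)+O_\delta(\xi)$. ∎

## 6 A Matching Algorithm

For a polynomial or multilinear form, $\|\cdot\|$ now denotes its maximum absolute value when all variables range over $[-1,1]$. We call this domain the *cube*.

### 6.1 From Orderings to Cubic Polynomials

Let $\alpha(x)=x^2(1-x)/2$ and $\beta(x)=x(1-x)/2$. Their derivatives are bounded by $1/2$ on $[0,1]$. Direct calculation gives $\int\alpha\,d\beta\ne0$ and $\kappa:=\int\beta^2\,d\alpha\ne0$.

For $a,b\in[-1,1]^n$, place each variable $i$ independently with distribution function $F_i=x+a_i\alpha+b_i\beta$. Let $p(a,b)$ be the expected advantage. It is an explicit multilinear polynomial of degree at most three, with $p(0)=0$.

**Lemma 6.1.** The optimal advantage is $O(\log^2n)\|p\|$.

*Proof.* By (1), the advantage of an ordering is
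$$\sum_{i,j}A_{ij}\mathbf 1[x_i<x_j]+\sum_{i,j,k}W_{ijk}\mathbf 1[x_i<x_k]\,\mathbf 1[x_j<x_k].$$
Here $A$ is antisymmetric, $W_{ijk}=W_{jik}$, and $W_{ijk}+W_{jki}+W_{kij}=0$.

Write the positions in binary. Then $\mathbf 1[x_i<x_j]$ is a sum, over $O(\log n)$ bits, of the event that $x_i$ and $x_j$ share the preceding prefix and have next bits $0$ and $1$. Assigning random signs to the prefixes expresses each such event as an average of products $f(i)g(j)$ with $|f|,|g|\le1$. So the advantage is $O(\log^2n)(\|A\|+\|W\|)$.

The part of $p$ that is linear in $a$ and quadratic in $b$ has norm $O(\|p\|)$, by interpolation. Since $\int\alpha\beta\,d\beta=-\kappa/2$, this part equals $\frac32\kappa\sum W_{ijk}b_ib_ja_k$. Polarization gives $\|W\|=O(\|p\|)$.

The whole contribution of $W$ to $p$ has norm at most $2\|W\|$, because $0\le F_i\le1$ and $0\le F_i'\le2$. So the contribution of $A$ has norm $O(\|p\|)$. Its bilinear part is $2(\int\alpha\,d\beta)\sum A_{ij}a_ib_j$, whence $\|A\|=O(\|p\|)$. ∎

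### 6.2 Maximizing a Cubic Polynomial

Theorem 1.3 follows from Lemma 6.1 and the next proposition, with $m=2n$.

**Proposition 6.2.** Given a multilinear polynomial $p$ of degree at most three in $m$ variables with $p(0)=0$, one can find, in randomized polynomial time and with constant probability, a point $y$ of the cube with $p(y)=\Omega(\|p\|/(m\log^4m))$.

*Proof.* We generate polynomially many candidates, including $0$, and return the best. We may therefore assume that $M=\|p\|$ is known up to a factor of two.

Write $p(y)=\ell(y)+y^\top Qy+T(y,y,y)$. Here $\ell$ is linear, $Q$ is symmetric with zero diagonal, and $T$ is a symmetric trilinear form. For a large constant $K$, put $U=M/(K\log^3m)$ and $\tau=U/m$.

*The quadratic part.* Let $\gamma=\max\{\langle Q,Y\rangle:Y\succeq0,\ Y_{ii}\le1\}$. If $\gamma\ge\tau/2$, Theorem 2.4 gives $y$ with $y^\top Qy=\Omega(\tau/\log m)$, and one of $\pm y$ suffices.

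Otherwise, duality gives a diagonal $E\succeq0$ with $E\succeq Q$ and $\operatorname{tr}E=\gamma$. Put $R=E-Q+\frac{\tau-\gamma}mI$. Then
$$R\succeq0,\qquad \operatorname{tr}R=\tau,\qquad R_{ii}\ge\tau/2m,\qquad y^\top Qy\ge-y^\top Ry.$$
Call $y^\top Ry$ the *cost* of $y$. On the cube, the cost is at most $U$, and so is $|y^\top Qy|$.

For any $y$ in the cube, one of $\pm y,\pm y/2$ has $p$-value at least
$$\tfrac14\max\{|\ell(y)|,\ |T(y,y,y)|\}-y^\top Ry.\tag{4}$$
This settles the case $\|\ell\|\ge M/3$. So assume that some $y^*$ in the cube has $|T(y^*,y^*,y^*)|\ge M/3$.

Given $x,y,z$ in the cube, polarization gives $v=(\pm x\pm y\pm z)/3$ with $|T(v,v,v)|\ge\frac29|T(x,y,z)|$. The cost of $v$ is at most the largest of the three costs. By (4), it suffices to find, for some $r\le2\sqrt m$, points $x,y,z$ of the cube with cost at most $U/r^2$ and
$$|T(x,y,z)|=\Omega\big(M/(r^2\log^{5/2}m)\big).\tag{5}$$

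*Spectral decomposition.* Let $S$ be diagonal with $S_{ii}=\sqrt{R_{ii}/\tau}\ge(2m)^{-1/2}$. Then $\|Sy^*\|_2\le1$. The matrix $B=S^{-1}RS^{-1}\succeq0$ has all diagonal entries equal to $\tau$, and trace $U$.

Let $r$ range over the powers of two from $1$ to $r_0$, the least such power that is at least $\sqrt m$. Let $\Pi_r$ project onto the eigenvectors of $B$ with eigenvalue greater than $U/r$. Then $\Pi_1=0$. Also $(\Pi_r)_{ii}\le r/m$, because $(U/r)\Pi_r\preceq B$. The vector
$$y_r=y^*-S^{-1}\Pi_rSy^*$$
therefore has cost at most $U/r$, and $\|y_r\|_\infty\le1+\sqrt{2r}\le3\sqrt r$.

Telescope from $T(y_1,y_1,y_1)$ to $T(y_{r_0},y_{r_0},y_{r_0})$, changing one argument at a time. Put $\Pi'_r=\Pi_r$ for $r<r_0$, and $\Pi'_{r_0}=I$. One of the $O(\log m)$ resulting terms gives $r$ and $x',y',z'$ with
$$|T(x',y',z')|=\Omega(M/\log m).$$
Here $y',z'\in\{y_{r/2},y_r\}$, and $Sx'$ lies in the range of $\Pi'_r$ and has Euclidean norm at most $1$. The points $y'/(3\sqrt r)$ and $z'/(3\sqrt r)$ lie in the cube and have cost at most $U/r^2$.

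*Sampling.* The algorithm tries every $r$. It sets $x=\sigma S^{-1}\Pi_r'g$, where $g$ is a standard Gaussian vector and $\sigma=1/(10r\sqrt{\ln m})$.

- Since $(\Pi'_r)_{ii}\le r^2/m$, each $x_i$ has variance at most $1/(50\ln m)$.
- The expected cost of $x$ is at most $\sigma^2\operatorname{tr}B=\sigma^2U$.
- $T(x,y',z')$ is a centered Gaussian with standard deviation at least $\sigma|T(x',y',z')|$.

So with constant probability, $x$ lies in the cube, has cost at most $U/r^2$, and satisfies
$$\big|T\big(x,\ y'/(3\sqrt r),\ z'/(3\sqrt r)\big)\big|=\Omega\big(M/(r^2\log^{3/2}m)\big).$$

For this fixed $x$, maximize $T(x,y,z)$ over $y,z$ in the cube with cost at most $U/r^2$. This is a quadratic form subject to $2m+2$ ellipsoidal constraints. Theorem 2.4 loses a factor $O(\log m)$ and gives (5). ∎

## Conclusion

For width-three OCSPs, the ability to beat a random ordering depends on whether the predicate is a linear combination of pairwise comparisons. If it is, the advantage is approximable within $O(\log n)$. If it is not, the threshold is $n^{1\pm o(1)}$.

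Three questions remain.

1. The penalty costs a constant amount of completeness. So Theorem 1.1 does not rule out an approximation *ratio* of $2/3+1/\mathrm{polylog}\,n$ for Max NBTW.
2. For nearly satisfiable Max BTW, we obtain slack $2^{-(\log n)^{1-\varepsilon}}$ rather than $n^{-1+\varepsilon}$. A version of Theorem 2.2 that is sound on all vertex sets, as Lemma 2.1 is, would close this gap.
3. We do not know which predicates of larger width admit a penalty.

## References

- [ALMSS98] S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM*, 1998.
- [AMW13] P. Austrin, R. Manokaran, C. Wenner. On the NP-hardness of approximating ordering constraint satisfaction problems. arXiv:1307.5090.
- [BGLR93] M. Bellare, S. Goldwasser, C. Lund, A. Russell. Efficient probabilistically checkable proofs and applications to approximation. STOC 1993.
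- [CGM09] M. Charikar, V. Guruswami, R. Manokaran. Every permutation CSP of arity 3 is approximation resistant. CCC 2009.
- [CMM07] M. Charikar, K. Makarychev, Y. Makarychev. On the advantage over random for maximum acyclic subgraph. FOCS 2007.
- [CS98] B. Chor, M. Sudan. A geometric approach to betweenness. *SIAM J. Discrete Math.*, 1998.
- [CW04] M. Charikar, A. Wirth. Maximizing quadratic programs: extending Grothendieck's inequality. FOCS 2004.
- [DS14] I. Dinur, D. Steurer. Analytical approach to parallel repetition. STOC 2014.
- [GHMRC11] V. Guruswami, J. Håstad, R. Manokaran, P. Raghavendra, M. Charikar. Beating the random ordering is hard: every ordering CSP is approximation resistant. *SIAM J. Comput.*, 2011.
- [GKMY10] G. Gutin, E. J. Kim, M. Mnich, A. Yeo. Betweenness parameterized above tight lower bound. *JCSS*, 2010.
- [GMR08] V. Guruswami, R. Manokaran, P. Raghavendra. Beating the random ordering is hard: inapproximability of maximum acyclic subgraph. FOCS 2008.
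- [Hås01] J. Håstad. Some optimal inapproximability results. *J. ACM*, 2001.
- [HV04] J. Håstad, S. Venkatesh. On the advantage over a random assignment. *Random Struct. Algorithms*, 2004.
- [Kho02] S. Khot. Hardness results for coloring 3-colorable 3-uniform hypergraphs. FOCS 2002.
- [KN08] S. Khot, A. Naor. Linear equations modulo 2 and the $L_1$ diameter of convex bodies. *SIAM J. Comput.*, 2008.
- [KP06] S. Khot, A. K. Ponnuswami. Better inapproximability results for MaxClique, chromatic number and Min-3Lin-Deletion. ICALP 2006.
- [Mak13] K. Makarychev. Local search is better than random assignment for bounded occurrence ordering $k$-CSPs. STACS 2013.
- [Mak26] Y. Makarychev. Approximation algorithms for satisfiable and nearly satisfiable ordering CSPs. arXiv:2603.30020.
- [MMZ15] K. Makarychev, Y. Makarychev, Y. Zhou. Satisfiability of ordering CSPs above average is fixed-parameter tractable. FOCS 2015.
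- [MOO10] E. Mossel, R. O'Donnell, K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. *Ann. of Math.*, 2010.
- [NRT99] A. Nemirovski, C. Roos, T. Terlaky. On maximization of quadratic form over intersection of ellipsoids with common center. *Math. Program.*, 1999.
- [OAI26] OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, September 2026.
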